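\documentclass{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\mult}{\operatorname{mult}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Irrational rays on arbitrary surfaces]{Irrational nef rays for very general blowups of an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the blowup at ten very general points of any smooth complex projective surface without fibrations has an irrational nef ray of self-intersection zero, and that nine points already make its Mori cone non-polyhedral. Both numbers are optimal. For an arbitrary surface we determine the number of points needed up to an absolute additive constant.
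\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a smooth complex projective surface, and let $S_s$ be its blowup at $s$ very general points, with exceptional curves $E_1,\dots,E_s$; for $s=1$ we write $E=E_1$. When $S=\bbP^2$ we write $X_s$ for $S_s$, and $H$ for the class of a line. A \emph{class} is a real divisor class modulo numerical equivalence. We use the same symbol for a class and its pullback, so that every class on $S_s$ has the form $L-\sum m_iE_i$ with $L$ a class on $S$. The \emph{Mori cone} is the closure of the cone spanned by curves, and the \emph{nef cone} is its dual. A \emph{fibration} is a surjective morphism with connected fibres onto a smooth curve, taken up to isomorphism of the base.

A ray is \emph{rational} if it contains a nonzero integral class. Extending the terminology of \cite{CHMR13}, we call a ray on $S_s$ \emph{wonderful} if it is nef, irrational, of self-intersection zero, and not pulled back from $S$. There are no such rays on $X_s$ for $s\leq 9$. Ciliberto, Miranda and Ro\'e \cite{CMR22} constructed them on $X_s$ for all $s\geq10$; see also \cite{DeF10} and \cite{CMR23}, where they appear in $8$-dimensional spheres.

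It is natural to ask what takes the place of the number ten when the plane is replaced by another surface. The recent proofs by OpenAI of Nagata's conjecture \cite{OAI26a} and of the qualitative Nagata--Biran conjecture \cite{OAI26b} show that some number does: if $L$ is an ample line bundle, then
\begin{equation}\label{eq:Dr}
D_r(L)=L-\sqrt{L^2/r}\,(E_1+\dots+E_r)
\end{equation}
is nef for all large $r$. Effective versions are due to Bruce \cite{Bru26} and to Laface and Ugaglia \cite{LU26}. The latter deduce that the Mori cone of $S_s$ is not polyhedral for $s>4\delta$, if $S$ has a projective embedding of degree $\delta\geq2$. Much smaller numbers suffice for special families, such as very general complete intersections \cite{Cao26}. The general bounds, however, grow with the degree of $S$, because their proofs start from a suitable curve on $S$, and all the curves on $S$ may have large degree.

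We show that the degree plays no role. The only invariant that matters is
\[
\tau(S)=\inf\Big\{\frac{L^2}{m^2}\ :\ m>0,\ L-mE \text{ is nef on } S_1\Big\}\geq 1 .
\]
Equivalently, $\tau(S)$ is the infimum of $L^2/\varepsilon(L)^2$ over the ample classes, where $\varepsilon(L)$ is the Seshadri constant at a very general point. One has $\tau(S)\leq2$ unless $S$ has exactly one fibration (Lemma \ref{lem:fibration}).

\begin{theorem}\label{thm:main}
Let $S$ be a smooth complex projective surface.
\begin{itemize}
\item[(a)] If $S$ has no fibration, or more than one, then $S_s$ has wonderful rays for all $s\geq10$. For $s\geq18$ it has an $8$-dimensional sphere of nef rays of self-intersection zero, all but countably many of them wonderful.
\item[(b)] If $S$ has no fibration, then the Mori cone of $S_s$ is not polyhedral for $s\geq9$. In particular, $S_s$ is not a Mori dream space.
\item[(c)] For any $S$, the least $s$ such that $S_s$ has a wonderful ray satisfies
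\[
\tau(S)\leq s\leq\tau(S)+9 .
\]
The Mori cone of $S_s$ is not polyhedral for $s\geq\tau(S)+8$. If $\tau(S)>2$ and the Mori cone of $S$ is polyhedral, then so is that of $S_s$ for $s\leq\tau(S)-1$.
\end{itemize}
\end{theorem}

The surface $S$ need not be general in its moduli, and its Picard number and Kodaira dimension are arbitrary. The plane, which has $\tau=1$, shows that the numbers $10$, $9$, $\tau(S)+9$ and $\tau(S)+8$ cannot be lowered. The Hirzebruch surfaces show that some hypothesis on fibrations is needed in (a) and (b) (Example \ref{exa:Fe}).

The main idea is to let the nef cone of $S_1$ choose the class $L$, instead of fixing a polarization in advance. We prove that if $L-mE$ spans an \emph{extremal} ray of that cone and $m>0$, then $D_r(L)$ is nef for all $r\geq\max(9,4L^2/m^2)$. If the ray has positive self-intersection, extremality provides an effective real divisor in the class $L$ with multiplicity $L^2/m$ at the blown-up point. We know nothing about the degrees or the number of its components, but its existence gives an optimal bound for one monomial valuation on all the curves of $S$. Letting the $r$ points collide along this valuation removes $S$ from the problem, and leaves an interpolation problem for polynomials of bounded weighted degree.

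Two of the tools are adapted from earlier work. The collision is a weighted form of the arguments of Biran \cite{Bir99} and Ro\'e \cite{Roe04}, and of the uncollisions of \cite{CMR22}. The weighted interpolation problem is solved by the method of \cite{OAI26a}, in the form given by Tevelev \cite{Tev26}; a related use of a cubic for weighted degrees is \cite[Proposition 1.8]{LU26}. We give complete proofs of both. The fact that a single curve can give an optimal bound for a valuation is familiar in Picard number one (see \cite{DHKRS17}, and \cite{KL14} for the related Newton--Okounkov polygons); extremal rays make it available on every surface.

We point out two limits of the result. The classes $L$ that we obtain are nef and big but need not be ample, so we do not get a uniform Nagata--Biran statement for all polarizations. Also, the Strong $\Delta$-Conjecture of \cite{CHMR13}, which is the original motivation for wonderful rays on the plane, is not settled here.

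Sections \ref{sec:collision} and \ref{sec:weighted} contain the two tools. The remaining three sections prove parts (a), (b) and (c) of Theorem \ref{thm:main}, in this order.

\section{Weighted collision of $r$ points}\label{sec:collision}

We first make the generality assumption precise. Fix an integral class $\gamma$ on $S$ and integers $n_1,\dots,n_s\geq0$. The tuples $(C,p_1,\dots,p_s)$, where $C$ is an effective divisor of class $\gamma$ and $\mult_{p_i}C\geq n_i$, form a projective scheme $I(\gamma;n_1,\dots,n_s)$ over $S^s$. A very general point of $S^s$ lies in the image only if the map to $S^s$ is surjective. Hence the nef cone of $S_s$ does not depend on the very general points chosen. We shall take them to be independent generic points over a countable algebraically closed field of definition of $S$. Then each point is generic on the blowup at the others, and $(S_k)_l=S_{k+l}$.

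Let $a,b>0$ be real numbers. For a nonzero polynomial $g=\sum c_{ij}x^iy^j$, set
\[
\deg_{a,b}(g)=\max\{ai+bj: c_{ij}\neq0\}.
\]
Let $x,y$ be local parameters at a point $p\in S$. For an effective divisor $C$ with local equation $\sum c_{ij}x^iy^j\in\bbC[[x,y]]$, set
\[
v_{a,b}(C)=\min\{ai+bj: c_{ij}\neq0\}.
\]
This is additive in $C$ and continuous in $(a,b)$. We say that a class $L$ \emph{dominates} $v_{a,b}$ if $L\cdot C\geq v_{a,b}(C)$ for every irreducible curve $C$ on $S$, and hence for every effective divisor.

We say that non-negative real numbers $m_1,\dots,m_r$ are \emph{$(a,b)$-admissible} if the following holds for every real $d$ and all integers $n_1,\dots,n_r\geq0$. If, for every choice of $r$ distinct points of $\bbA^2$, there is a nonzero polynomial $g$ with $\deg_{a,b}(g)\leq d$ and with multiplicity at least $n_i$ at the $i$-th point, then $d\geq\sum m_in_i$.

\begin{lemma}\label{lem:collision}
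If $L$ dominates $v_{a,b}$ and $m_1,\dots,m_r$ are $(a,b)$-admissible, then $L-\sum m_iE_i$ is nef on $S_r$.
\end{lemma}

\begin{proof}
We must show that $L\cdot\gamma\geq\sum m_in_i$ whenever $I=I(\gamma;n_1,\dots,n_r)$ surjects onto $S^r$. Fix $\eta>0$, and choose positive integers $a',b'$ and a real $c>0$ with
\[
a\leq ca'\leq(1+\eta)a,\qquad b\leq cb'\leq(1+\eta)b .
\]
Let $(x_1,y_1),\dots,(x_r,y_r)$ be any distinct points of $\bbA^2$. The formal arcs $p_i(u)=(u^{a'}x_i,u^{b'}y_i)$ centred at $p$ define a $\bbC[[u]]$-point of $S^r$. As $I\to S^r$ is proper and surjective, this point lifts to $I$ after replacing $u$ by a power $u^k$. Replacing $(a',b',c)$ by $(ka',kb',c/k)$, we may assume $k=1$.

We obtain a family of divisors of class $\gamma$, with local equation $G\in\bbC[[x,y,u]]$. Here $G(x,y,0)\neq0$ is an equation of the central divisor $C_0$, and the derivatives of $G$ in $x,y$ of order less than $n_i$ vanish along $p_i(u)$. Let $d'$ be the least value of $a'\alpha+b'\beta+l$ over the monomials $x^\alpha y^\beta u^l$ of $G$. Then $d'\leq v_{a',b'}(C_0)$, and
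\[
G(u^{a'}x,u^{b'}y,u)=u^{d'}g(x,y)+(\text{higher powers of }u),
\]
where $g$ is a nonzero polynomial with $\deg_{a',b'}(g)\leq d'$. It has multiplicity at least $n_i$ at $(x_i,y_i)$, and
\[
\deg_{a,b}(g)\leq cd'\leq(1+\eta)\,v_{a,b}(C_0)\leq(1+\eta)\,L\cdot\gamma .
\]
The points $(x_i,y_i)$ were arbitrary, so admissibility gives $(1+\eta)L\cdot\gamma\geq\sum m_in_i$. Now let $\eta\to0$.
\end{proof}

Equal weights give back the classical statement.

\begin{corollary}\label{cor:plane}
If $L-mE$ is nef on $S_1$, with $m>0$, and $H-\sum m_iE_i$ is nef on $X_r$, then $L-m\sum m_iE_i$ is nef on $S_r$.
\end{corollary}

\begin{proof}
The class $L$ dominates $v_{m,m}=m\cdot\mult_p$ at the blown-up point $p$, and the numbers $mm_1,\dots,mm_r$ are $(m,m)$-admissible.
\end{proof}

\section{A Nagata inequality for weighted degrees}\label{sec:weighted}

In this section we find the admissible multiplicities that we need.

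\begin{proposition}\label{pro:weighted}
Let $a,b>0$ and $t=b/a$. If $r\geq\max(9/t,4t)$, then the numbers $m_1=\dots=m_r=\sqrt{ab/r}$ are $(a,b)$-admissible.
\end{proposition}

\begin{proof}
Let $d$ and $n_1,\dots,n_r$ be as in the definition of admissibility. We may assume $d>0$. Put
\[
\delta=\max(3a,2b),\qquad e=\frac{\delta^2}{ab}=\max(9/t,4t),\qquad h=\frac d\delta,\qquad w=\sqrt{er}.
\]
Then $w\geq e\geq6$, and the inequality to be proved is $\sum n_i\leq wh$. We shall pass to a limit twice, using the fact that lower bounds for multiplicities at fixed points are preserved under locally uniform convergence.

\smallskip
\emph{Step 1: the normal bundle of a cubic.}
For $0<q<1$, let $f=y^2-x^3-Ax-B$ be a Weierstrass equation of the elliptic curve $\Sigma=\bbC^*/q^{\bbZ}$, with the origin $o$ at infinity. Note that $\deg_{a,b}(f)=\delta$. Let $V$ be the space of polynomials with $\deg_{a,b}\leq d$, filtered by the subspaces $V_j=V\cap(f^j)$. These are zero for $j>h$. The pole order of $x^\alpha y^\beta$ at $o$ is
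\[
2\alpha+3\beta\leq\frac{\delta}{ab}(a\alpha+b\beta).
\]
If $f^jg\in V_j$ then $\deg_{a,b}(g)\leq\delta(h-j)$. Therefore $f^jg\mapsto g|_\Sigma$ induces an injection
\[
V_j/V_{j+1}\hookrightarrow H^0(\Sigma,k_jo),\qquad k_j=\lfloor e(h-j)\rfloor .
\]
Choose a basis $\{f^jg_{jl}\}$ of $V$ adapted to the filtration.

Let $P_1,\dots,P_r\in\Sigma$ be distinct points which are not $2$-torsion, and let $W_1,\dots,W_r\in\bbC$. Near $P_i$ the functions $x,f$ are coordinates on $\bbA^2$. For small $\lambda\neq0$, consider the point near $P_i$ with $x=x(P_i)$ and $f=\lambda W_i$. By hypothesis there is a unit vector $(c_{jl}(\lambda))$ such that $\sum c_{jl}(\lambda)\lambda^{-j}f^jg_{jl}$ has multiplicities at least $n_1,\dots,n_r$ at these $r$ points. Use the coordinates $x$ and $W=f/\lambda$, and let $\lambda\to0$ along a sequence for which the unit vectors converge. The limit is a nonzero function
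\begin{equation}\label{eq:Phi}
\Phi=\sum_{0\leq j\leq h}\varphi_jW^j,\qquad\varphi_j\in H^0(\Sigma,k_jo),
\end{equation}
on $(\Sigma\setminus\{o\})\times\bbC$, with multiplicity at least $n_i$ at $(P_i,W_i)$.

\smallskip
\emph{Step 2: the limit $q\to0$.}
Choose an integer $n$ with $w-e<n<w$, and put $\sigma=(w-n)/e$, so that $0<\sigma<1$. Fix distinct $Z_1,\dots,Z_r\in\bbC^*\setminus\{\pm1\}$. For small $q$ the images $P_i\in\Sigma$ of the points $q^\sigma Z_i$ are distinct and not $2$-torsion. We apply Step 1 to them, with $W_i=Z_i^n$.

For integers $k\geq1$ and $l$, the series
\[
\Theta_{k,l}(z)=\sum_{\nu\in\bbZ}(-1)^{k\nu}q^{\,l\nu+k\nu(\nu-1)/2}z^{\,l+k\nu}
\]
satisfies $\Theta_{k,l}(qz)=(-z)^{-k}\Theta_{k,l}(z)$. The zeros of $\theta=\Theta_{1,0}$ are simple, and they are the points of $q^{\bbZ}$. Let $l$ run through the $k$ integers with $-\sigma k\leq l<(1-\sigma)k$. The corresponding series have disjoint supports, so the quotients $\Theta_{k,l}/\theta^k$ form a basis of $H^0(\Sigma,ko)$. Substituting $z=q^\sigma Z$, we find
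\[
q^{-\sigma l}\,\Theta_{k,l}(q^\sigma Z)=\sum_{\nu\in\bbZ}(-1)^{k\nu}q^{\,\nu(l+\sigma k)+k\nu(\nu-1)/2}Z^{\,l+k\nu}.
\]
Since $0\leq l+\sigma k<k$, the exponent of $q$ is positive except for $\nu=0$, and for $\nu=1$ when $l=-\sigma k$. In particular $\theta(q^\sigma Z)\to1$. Hence, as $q\to0$, the basis element $q^{-\sigma l}\Theta_{k,l}/\theta^k$ converges locally uniformly in $Z\in\bbC^*$ to $Z^l$, or to $Z^l+(-1)^kZ^{l+k}$ if $l=-\sigma k$. These limits are linearly independent, and their exponents lie in $[-\sigma k,(1-\sigma)k]$. For $k=0$ we use the basis $1$.

Expand the coefficients $\varphi_j$ of \eqref{eq:Phi} in these bases, normalize the vector of all the coefficients to have length one, and pass to a convergent subsequence. We obtain a nonzero Laurent polynomial $G(Z,W)$ with multiplicity at least $n_i$ at $(Z_i,Z_i^n)$, all of whose monomials $Z^lW^j$ satisfy
\[
0\leq j\leq h,\qquad-\sigma e(h-j)\leq l\leq(1-\sigma)e(h-j).
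\]

\smallskip
\emph{Step 3: counting zeros.}
Put $W=Z^nY$. In the coordinates $Z,Y$ the points are $(Z_i,1)$, and the exponents of $G$ lie in the triangle $T$ with vertices
\[
(-\sigma eh,0),\qquad((1-\sigma)eh,0),\qquad(nh,h).
\]
As $n=w-\sigma e\geq(1-\sigma)e$, the projection of $T$ to the first axis has length $(n+\sigma e)h=wh$. The area of $T$ is $eh^2/2$, so its longest vertical chord has length $eh/w=wh/r$. Consequently, for $0\leq k\leq wh/r$, the vertical chords of length at least $k$ lie over an interval of length $wh-rk$.

Write $G=(Y-1)^kG_1$ with $G_1(Z,1)\neq0$. If $Z^l$ occurs in $G_1(Z,1)$, then the coefficient of $Z^l$ in $G$ is a nonzero multiple of $(Y-1)^k$, so the chord of $T$ over $l$ has length at least $k$. Thus $k\leq wh/r$, and $G_1(Z,1)$ has at most $wh-rk$ zeros in $\bbC^*$, counted with multiplicity. It vanishes at $Z_i$ to order at least $n_i-k$. We conclude that $\sum(n_i-k)\leq wh-rk$, that is, $\sum n_i\leq wh$.
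\end{proof}

Together with Lemma \ref{lem:collision}, this gives a criterion for the class \eqref{eq:Dr} to be nef.

\begin{corollary}\label{cor:criterion}
Suppose that $L$ dominates $v_{a,b}$, with $ab=L^2$, and let $t=b/a$. Then $D_r(L)$ is nef on $S_r$ for every $r\geq\max(9/t,4t)$.
\end{corollary}

\begin{remark}\label{rem:irrational}
Let $L^2>0$. The class $D_r(L)$ has self-intersection zero and is not pulled back from $S$. If it spans a rational ray, then so does $L$, and once $L$ is rescaled to be integral, $\sqrt{L^2/r}$ is rational. So if $rr'$ is not a square, at least one of $D_r(L)$ and $D_{r'}(L)$ spans an irrational ray.
\end{remark}

\section{Wonderful rays with ten points}\label{sec:ten}

We now have to find, on an arbitrary surface, a class to which Corollary \ref{cor:criterion} applies with a small $t$. We start with a standard property of extremal rays.

\begin{lemma}\label{lem:extremal}
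Let $N$ span an extremal ray of the nef cone of a smooth projective surface, and suppose $N^2>0$. The irreducible curves $\Gamma_j$ with $N\cdot\Gamma_j=0$ are finite in number and span $N^\perp$. If $M\in N^\perp$ and $M\cdot\Gamma_j\leq0$ for all $j$, then $M=\sum z_j\Gamma_j$ with all $z_j\geq0$.
\end{lemma}

\begin{proof}
Write $N=A+B$, with $A$ ample and $B$ an effective real divisor. Every $\Gamma_j$ is a component of $B$. If the $\Gamma_j$ did not span $N^\perp$, some class $N'$ not proportional to $N$ would be orthogonal to all of them. For small $\eta>0$ the classes $A\pm\eta N'$ are ample, so $N\pm\eta N'$ is positive on every curve not contained in $B$. For small $\eta$ it is also non-negative on each of the finitely many components of $B$. Thus both classes $N\pm\eta N'$ would be nef, contradicting extremality.

Now write $M=M_+-M_-$, where $M_\pm$ are non-negative combinations of the $\Gamma_j$ without common components. Then $0\geq M\cdot M_-\geq-M_-^2$. By the Hodge index theorem $N^\perp$ is negative definite, so $M_-=0$.
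\end{proof}

The next proposition is the heart of the argument.

\begin{proposition}\label{pro:key}
Suppose that $N=L-mE$ spans an extremal ray of the nef cone of $S_1$, with $m>0$, and let $t=L^2/m^2$. Then $D_r(L)$ is nef on $S_r$ for every $r\geq\max(9/t,4t)$.
\end{proposition}

\begin{proof}
Let $p$ be the blown-up point, and put $\mu=L^2/m$. Since $N^2\geq0$, we have $\mu\geq m$. By Corollary \ref{cor:criterion} it is enough to find local parameters at $p$ for which $L$ dominates $v_{m,\mu}$. If $N^2=0$, then $\mu=m$, and this is just the nefness of $N$.

Suppose $N^2>0$, and let $\Gamma_j$ be the curves orthogonal to $N$. As $N\cdot E=m>0$, they are strict transforms of curves $C_j\subset S$. The class
\[
M=L-\mu E=N-(\mu-m)E
\]
satisfies $M\cdot N=L^2-\mu m=0$ and $M\cdot\Gamma_j=-(\mu-m)E\cdot\Gamma_j\leq0$. By Lemma \ref{lem:extremal}, $M=\sum z_j\Gamma_j$ with $z_j\geq0$. So $\Delta=\sum z_jC_j$ is an effective real divisor of class $L$, with $\mult_p\Delta=M\cdot E=\mu$.

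Choose local parameters $x,y$ such that $y=0$ is not tangent at $p$ to any of the finitely many $C_j$. The equation of $C_j$ then contains the monomial $x^{\mult_pC_j}$, and hence
\[
v_{m,\mu}(C_j)=m\mult_pC_j=L\cdot C_j .
\]
Any other irreducible curve $C$ meets $\Delta$ properly, so that
\[
L\cdot C=\Delta\cdot C\geq\mu\mult_pC\geq v_{m,\mu}(C).\qedhere
\]
\end{proof}

Extremal rays are enough to compute $\tau(S)$.

\begin{lemma}\label{lem:decomposition}
If $L-mE$ is nef on $S_1$ and $m>0$, then the nef cone has an extremal ray spanned by a class $L'-m'E$ with $m'>0$ and $(L')^2/(m')^2\leq L^2/m^2$.
\end{lemma}

\begin{proof}
The nef cone is closed, convex and contains no line. Hence $L-mE$ is a finite sum of classes $L_j-m_jE$ which span extremal rays. Each $L_j$ is nef on $S$, and $m_j\geq0$. The Hodge index theorem gives $\sum(L_j^2)^{1/2}\leq(L^2)^{1/2}$, while $\sum m_j=m$. So $(L_j^2)^{1/2}/m_j\leq(L^2)^{1/2}/m$ for some $j$ with $m_j>0$.
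\end{proof}

\begin{corollary}\label{cor:ten}
Suppose $\tau(S)<9/4$. There is a nef class $L$ on $S$, with $L^2>0$, such that $D_r(L)$ is nef for every $r\geq9$. The surface $S_s$ has wonderful rays for all $s\geq10$. For $s\geq18$ it has an $8$-dimensional sphere of nef rays of self-intersection zero, all but countably many of them wonderful.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:decomposition} we can apply Proposition \ref{pro:key} with $1\leq t<9/4$, and then $\max(9/t,4t)\leq9$. By Remark \ref{rem:irrational}, one of $D_9(L)$ and $D_{10}(L)$ spans a wonderful ray, and so does its pullback to $S_s$.

Normalize $L^2=9$, so that $D_9(L)=(L-E_1-\dots-E_8)-E_9$. The class $H-\sum m_iE_i$ is nef on $X_{10}$ whenever $\sum m_i^2=1$ and $\sum m_i=3$; this is \cite[Corollary 4.3]{DeF10}, reproved in \cite{CMR23}. Applying Corollary \ref{cor:plane} to the surface $S_8$, we see that all the classes
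\[
L-E_1-\dots-E_8-\sum_{i=1}^{10}m_iE_{8+i},\qquad\sum m_i^2=1,\quad\sum m_i=3,
\]
are nef on $S_{18}$. They have self-intersection zero and form an $8$-dimensional sphere, on which only countably many rays are rational.
\end{proof}

\begin{remark}
The rays of \cite{CMR22} have all their multiplicities positive. In Corollary \ref{cor:ten} this can be arranged for every $s\geq12$. Indeed $s(s-3)$ is not a square, so one of $D_s(L)$ and $D_{s-3}(L)$ is wonderful. In the second case, use Corollary \ref{cor:plane} with $H-\frac12(E_1+\dots+E_4)$ to replace one point by four.
\end{remark}

It remains to bound $\tau(S)$. We use the following inequality of Ein and Lazarsfeld \cite[Corollary 1.2]{EL93} (see also \cite{Xu94}). If $C$ is the general member of a non-constant family of reduced irreducible curves on a smooth projective surface, each having a point of multiplicity at least $m\geq1$, then
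\begin{equation}\label{eq:EL}
C^2\geq m(m-1).
\end{equation}
This applies to any irreducible curve of multiplicity $m\geq1$ at a generic point. Recall also that if such a curve has $C^2=0$, then its deformations are pairwise disjoint and cover the surface, so that it is a fibre of a fibration. The next lemma is a variant of the fibration criterion of Nakamaye \cite{Nak03}.

\begin{lemma}\label{lem:fibration}
If $\tau(S)>2$, then $S$ has exactly one fibration. If $F$ is the class of its fibres, then $\varepsilon(L)=L\cdot F$ for every ample class $L$, and $L-(L\cdot F)E$ is nef for every nef class $L$.
\end{lemma}

\begin{proof}
Let $p$ be a generic point and $L$ an ample class. As $2\varepsilon(L)^2<L^2$, there is an irreducible curve $C$ through $p$ with
\begin{equation}\label{eq:small}
2(L\cdot C)^2<(\mult_pC)^2L^2 .
\end{equation}
Put $m=\mult_pC$. The Hodge index theorem and \eqref{eq:EL} give $m(m-1)\leq C^2<m^2/2$. Hence $m=1$, $C^2=0$, and $C$ is a fibre of a fibration. A second irreducible curve $C'$ satisfying \eqref{eq:small} would have $C\cdot C'\geq1$, which leads to the contradiction
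\[
2L^2\leq L^2(C+C')^2\leq\big(L\cdot(C+C')\big)^2<2L^2 .
\]
So $C$ is unique, and $\varepsilon(L)=L\cdot C$. Since \eqref{eq:small} is an open condition on $L$ and the ample cone is connected, $C$ does not depend on $L$. Let $F$ be its class. Then $L-(L\cdot F)E$ is nef for ample $L$, and by continuity for nef $L$.

If $F'$ is the fibre class of any fibration, then $F'-(F'\cdot F)E$ is nef and has self-intersection $-(F'\cdot F)^2$. Hence $F'\cdot F=0$, and the two fibrations coincide.
\end{proof}

\section{Non-polyhedral cones with nine points}\label{sec:nine}

We shall use three elementary facts.

First, if the Mori cone of $S_s$ is polyhedral, then so is that of $S_k$ for $k\leq s$, since it is the image of the former under pushforward.

Second, a nef ray of self-intersection zero is extremal in the nef cone, by the Hodge index theorem.

Third, in Picard number at least three a polyhedral Mori cone is spanned by finitely many irreducible curves. Indeed, it contains the round cone of classes of non-negative self-intersection and degree, and no ray of that cone can be extremal in a pointed polyhedral cone containing it. So its extremal rays have negative self-intersection, and such rays are spanned by curves. In this case the nef cone is rational polyhedral, and by the second fact there is no wonderful ray.

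\begin{lemma}\label{lem:null}
If $S_1$ has a nef class $L-mE$ of self-intersection zero with $m>0$, then the Mori cone of $S_9$ is not polyhedral.
\end{lemma}

\begin{proof}
The Cremona transforms of a pencil of lines give infinitely many nef classes $H-\sum m_iE_i$ of self-intersection zero on $X_9$. By Corollary \ref{cor:plane}, the classes $L-m\sum m_iE_i$ are nef on $S_9$. They have self-intersection zero, so they span infinitely many extremal rays.
\end{proof}

In general we try to use $D_8(L)$ and $D_9(L)$. By Corollary \ref{cor:criterion} this requires $9/8\leq t\leq2$, whereas Proposition \ref{pro:key} may only offer values of $t$ close to $1$. We therefore take an extremal ray on $S$ itself, and vary the valuation.

\begin{proposition}\label{pro:nine}
If $S$ has no fibration, then the Mori cone of $S_9$ is not polyhedral.
\end{proposition}

\begin{proof}
Suppose that it is polyhedral. Let $p$ be the point blown up in $S_1$, and let $L$ span an extremal ray of the nef cone of $S$.

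We claim that $L^2>0$. Otherwise $S$ has Picard number at least two, and the Mori cone of $S_1$ is spanned by finitely many irreducible curves. Since $L-\eta E$ is not nef for any $\eta>0$, one of them is the strict transform of a curve $C$ through $p$ with $L\cdot C=0$. By \eqref{eq:EL} and the Hodge index theorem $C^2=0$, so $S$ has a fibration, a contradiction.

Normalize $L^2=1$. The curves $\Gamma_j$ orthogonal to $L$ have negative self-intersection, so they do not pass through $p$. Choose local parameters $x,y$ at $p$ such that the direction of $y=0$ is a very general point $p'$ of $E$, and put
\[
v_t=v_{1/\sqrt t,\,\sqrt t}=\frac1{\sqrt t}\,v_{1,t}.
\]
It is enough to show that $L$ dominates $v_t$ for some $t\in[9/8,2]$. Indeed, $D_8(L)$ and $D_9(L)$ are then nef by Corollary \ref{cor:criterion}. By Remark \ref{rem:irrational} one of them gives a wonderful ray on $S_9$, which is impossible.

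If $L$ dominates $v_2$ we are done. So let $C$ be an irreducible curve with $v_2(C)>c$, where $c=L\cdot C$. Then $C$ passes through $p$, so $c>0$; also $C^2\leq c^2$. There are two cases.

\smallskip
\emph{Case 1: $v_{9/8}(C)\leq c$.}
By continuity $v_t(C)=c$ for some $t\in[9/8,2]$. By Lemma \ref{lem:extremal} we have $cL-C=\sum z_j\Gamma_j$ with $z_j\geq0$. Hence every irreducible curve $C'\neq C$ through $p$ satisfies
\[
c\,L\cdot C'\geq C\cdot C'\geq v_t(C)\,v_t(C')=c\,v_t(C').
\]
Here we used that the local intersection number at $p$ is at least $v_{a,b}(C)v_{a,b}(C')/ab$. For integers $a,b$ this follows from the case $a=b=1$ by the substitution $(x,y)\mapsto(x^a,y^b)$, and in general it follows by homogeneity and continuity. So $L$ dominates $v_t$.

\smallskip
\emph{Case 2: $v_{9/8}(C)>c$.}
We show that this does not occur. Let $m=\mult_pC$, and let $n$ be the multiplicity at $p'$ of the strict transform $\widetilde C\subset S_1$. Then $v_{1,2}(C)=m+n$ and $v_{1,9/8}(C)\leq9m/8$. Therefore
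\begin{equation}\label{eq:two}
2C^2<(m+n)^2,\qquad 8C^2<9m^2 .
\end{equation}
If $n=0$, then \eqref{eq:EL} and the first inequality give $m=1$ and $C^2=0$, so $S$ has a fibration. Hence $n\geq1$. Then $\widetilde C$ moves as $p'$ moves along $E$, and \eqref{eq:EL}, applied on $S_1$, gives $C^2\geq m^2+n(n-1)$. Substituting in \eqref{eq:two}, we get
\[
(m-n)^2<2n,\qquad 8n(n-1)<m^2 .
\]
If $n\geq2$, the second inequality gives $m>2n$, and then $(m-n)^2>n^2\geq2n$, against the first. So $n=1$ and $m\leq2$. Now $m^2\leq C^2<9m^2/8\leq m^2+1/2$, whence $C^2=m^2$. Thus $\widetilde C=C-mE$ is an irreducible curve of self-intersection zero, and so it is nef. This contradicts Lemma \ref{lem:null}.
\end{proof}

\section{The number of points for an arbitrary surface}\label{sec:general}

When $\tau(S)$ is large, the first blowups add only the obvious curves to the Mori cone.

\begin{proposition}\label{pro:few}
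Suppose $\tau(S)>2$, let $F$ be as in Lemma \ref{lem:fibration}, and let $s\leq\tau(S)-1$. A class $L-\sum m_iE_i$ is nef on $S_s$ if and only if $L$ is nef and $0\leq m_i\leq L\cdot F$ for all $i$. In particular, if the Mori cone of $S$ is polyhedral, so is that of $S_s$.
\end{proposition}

\begin{proof}
The conditions are necessary, because $E_i$ and $F-E_i$ are effective. For the converse, by convexity and continuity it suffices to show, for every $s\leq\tau(S)-1$, that $L-\sum_{i=1}^sE_i$ is nef when $L$ is ample and $L\cdot F=1$. For such a class Lemma \ref{lem:fibration} gives $L^2\geq\tau(S)\geq s+1$.

Let $C\subset S$ be an irreducible curve with multiplicities $n_i$ at the points, where we may assume $n_1>0$, and put $k=C\cdot F$. If $k=0$, then $C$ is a smooth fibre containing just one of the points, and $L\cdot C=1=\sum n_i$. Suppose $k>0$. Then $n_1\leq k$, and \eqref{eq:EL}, applied on the blowup at the other points, gives $C^2\geq\sum n_i^2-k$. Since $(C-kL)\cdot F=0$, the Hodge index theorem gives $(C-kL)^2\leq0$. Hence
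\[
2k\,L\cdot C\geq C^2+k^2L^2\geq\sum n_i^2-k+(s+1)k^2\geq\sum(n_i^2+k^2)\geq2k\sum n_i .\qedhere
\]
\end{proof}

On the other hand, each of these blowups lowers $\tau$, until Corollary \ref{cor:ten} applies.

\begin{proposition}\label{pro:threshold}
For any $S$, the least $s$ such that $S_s$ has a wonderful ray satisfies
\[
\tau(S)\leq s\leq\max\big(10,\lceil\tau(S)\rceil+8\big)\leq\tau(S)+9 .
\]
\end{proposition}

\begin{proof}
If $L-\sum m_iE_i$ spans a wonderful ray, then its pushforwards $L-m_iE$ to $S_1$ are nef, so $m_i^2\leq L^2/\tau(S)$. Summing, we find $0<L^2=\sum m_i^2\leq sL^2/\tau(S)$, which is the lower bound.

For the upper bound, we claim that if $\tau(S)>2$, then
\[
\tau(S_1)\leq\max(2,\tau(S)-1).
\]
Suppose $\tau(S_1)>2$. The unique fibration of $S_1$ is then the one induced from $S$. Let $L$ be ample on $S$ with $L\cdot F=1$. By Lemma \ref{lem:fibration} for $S$, the class $L-E_1$ is nef on $S_1$. By the same lemma for $S_1$, the class $(L-E_1)-E_2$ is nef on $S_2$. Thus $\tau(S_1)\leq L^2-1$. As $\tau(S)$ is the infimum of $L^2$ over these classes $L$, the claim follows.

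By induction, $\tau(S_k)\leq2$ for some $k\leq\max(0,\lceil\tau(S)\rceil-2)$. Corollary \ref{cor:ten}, applied to $S_k$, gives a wonderful ray on $S_{k+10}$.
\end{proof}

\begin{corollary}\label{cor:general}
For any $S$, the Mori cone of $S_s$ is not polyhedral if $s\geq\tau(S)+8$.
\end{corollary}

\begin{proof}
If $\tau(S)>1$, then $s\geq\lceil\tau(S)\rceil+8\geq10$, and $S_s$ has a wonderful ray by Proposition \ref{pro:threshold}. Suppose that $\tau(S)=1$ and that the Mori cone of $S_9$ is polyhedral. Then the nef cone of $S_1$ has finitely many extremal rays, and by Lemma \ref{lem:decomposition} the infimum defining $\tau(S)$ is attained. This contradicts Lemma \ref{lem:null}.
\end{proof}

\begin{example}\label{exa:Fe}
Let $S=\bbF_e$ be a Hirzebruch surface with $e\geq3$. If $L-mE$ is nef, then $m\leq L\cdot F$ and $L^2\geq e(L\cdot F)^2$. Both are equalities when $m=1$ and $L$ is the class of a section of self-intersection $e$. So $\tau(\bbF_e)=e$, and the Mori cone stays polyhedral after blowing up $e-1$ very general points. Hence no absolute bound is valid for all surfaces with a single fibration.
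\end{example}

All three parts of Theorem \ref{thm:main} are now proved. Part (a) is Corollary \ref{cor:ten} combined with Lemma \ref{lem:fibration}, part (b) is Proposition \ref{pro:nine}, and part (c) consists of Propositions \ref{pro:few} and \ref{pro:threshold} and Corollary \ref{cor:general}.

\end{document}
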